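# Partially ample cones of Fano manifolds need not be polyhedral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Lazarsfeld asked whether the $q$-ample cone of a Fano variety is always the interior of a finite union of rational polyhedral cones. We show that the answer is no for Fano manifolds of every dimension $n\ge4$ and every $1\le q\le n-2$. In fact, the partially ample cones of an arbitrary projective variety occur as slices of those of a Fano manifold. For varieties of Fano type we also give a counterexample in dimension three, which determines exactly the pairs $(n,q)$ for which polyhedrality holds in that class.

## 1. Introduction

We work over $\mathbb C$. A line bundle $L$ on a projective variety $X$ is *$q$-ample* if, for every coherent sheaf $\mathcal F$,
$$H^i(X,\mathcal F\otimes L^m)=0\qquad\text{for } i>q \text{ and } m\gg0 .$$
These bundles determine an open cone $\operatorname{Amp}_q(X)\subset N^1(X)_{\mathbb R}$, which is usually not convex. The following proposed extension of the cone theorem appears in [To, Question 11.2]. See also [BOP, §2].

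**Question (Chen–Lazarsfeld).** If $X$ is Fano, is $\operatorname{Amp}_q(X)$ the interior of a finite union of rational polyhedral cones?

Recall that $X$ is *of Fano type* if $-(K_X+\Delta)$ is ample for some klt pair $(X,\Delta)$.

**Previous results.** Let $n=\dim X$.

- For varieties of Fano type the answer is yes when $q=0$, by the cone theorem, and when $q=n-1$, by [BCHM] and [To, Theorem 9.1].
- Broomhead, Ottem and Prendergast-Smith [BOP] proved the statement for all $q$ on simplicial projective toric varieties.
- Brambilla, Dumitrescu, Postinghel and Santana Sánchez [BDPS] proved that on a Mori dream space the cone $\mathcal D_k$ of divisors ample in codimension $k$ is rational polyhedral. By Küronya [Kü], the interior of $\mathcal D_{n-q-1}$ lies in $\operatorname{Amp}_q(X)$. The paper [BDPS] recalls the Question but does not study $\operatorname{Amp}_q(X)$.

To my knowledge the Question was open for every pair $(n,q)$ with $1\le q\le n-2$.

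**New results.** Call a subset of a real vector space *semilinear* if it is a finite Boolean combination of affine half-spaces. The interior of a finite union of polyhedral cones, rational or not, is semilinear.

**Theorem A.** *Let $X\subset(\mathbb P^1)^5$ be a very general divisor of multidegree $(1,1,1,1,1)$. For all $n\ge4$ and $1\le q\le n-2$, the $q$-ample cone of the Fano manifold $X\times(\mathbb P^1)^{n-4}$ is not semilinear.*

**Theorem B.** *Let $Y$ be any projective variety of positive dimension. There are a Fano manifold $X$ with $\rho(X)=\rho(Y)+2$, an integer $c$, and an injective rational affine map $\iota:N^1(Y)_{\mathbb R}\to N^1(X)_{\mathbb R}$ such that*
$$\iota^{-1}\big(\operatorname{Amp}_{q+c}(X)\big)=\operatorname{Amp}_q(Y)\qquad\text{for all }q\ge0 .$$

We deduce that these cones need not be semialgebraic, and that they can jump in smooth families of Fano manifolds (Corollary 3).

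**Theorem C.** *There is a smooth threefold of Fano type whose $1$-ample cone is not semilinear.*

Consequently, for $0\le q\le n-1$, polyhedrality holds for all $n$-folds of Fano type if and only if $q=0$ or $q=n-1$. The failure in Theorem C necessarily occurs outside the big cone:

**Theorem D.** *If $X$ is a smooth threefold of Fano type, then $\operatorname{Amp}_1(X)\cap\operatorname{Big}(X)$ is the interior of a finite union of rational polyhedral cones.*

One special case is not decided here: non-big classes on threefolds for which $-K_X$ itself is ample.

**Method.** The idea of [BDPS] is to study positivity one Mori chamber at a time, since inside a chamber the base locus is fixed and is determined by the associated contraction. For Theorem D we apply this idea to the $q$-ampleness of big classes. The cones $\mathcal D_k$ see only the dimension of that locus, whereas $\operatorname{Amp}_q$ sees its own cones of divisors. On threefolds the relevant surfaces have polyhedral cones, which gives Theorem D. Theorems A and B rest on a Leray spectral sequence argument: the span of a face of the nef cone detects the cones of the centre of the contraction (Lemma 2), and this centre can be arbitrary.

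Three other ideas are borrowed. A K3 centre was used by Tschinkel to produce a non-polyhedral cone of $2$-cycles on a Fano variety [DELV]. The construction in §4 is a variant of the Cayley trick, as used in [KKLL]. Theorem C uses the Wronskian method of Thue, Siegel and Dyson [Dy].

## 2. Preliminaries

We use the following known facts.

**(F1)** [To, Theorem 8.3] By definition, $\operatorname{Amp}_q(X)$ consists of the classes $tL+A$ with $t>0$, $L$ a $q$-ample line bundle and $A$ an ample real class. It is open, and its integral points are exactly the classes of $q$-ample line bundles. Note that it is stable under adding nef classes.

**(F2)** [Ot, Lemma 2.1] For a fixed ample $H$, it suffices to test $q$-ampleness on the sheaves $\mathcal O(-rH)$, $r\ge0$.

**(F3)** [Ot, Proposition 2.3] The restriction of a $q$-ample bundle to a closed subscheme is $q$-ample. A line bundle on a projective scheme is $q$-ample if it is so on each reduced irreducible component.

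**(F4)** [To, Theorem 9.1] On a projective variety of dimension $n$, a line bundle $L$ is $(n-1)$-ample if and only if $-L$ is not pseudoeffective.

**(F5)** [Br, Theorem 1.1] A line bundle $L$ is $q$-ample if and only if its restriction to the augmented base locus $\mathbf B_+(L)$ is $q$-ample.

**(F6)** A line bundle that is relatively ample over a base of dimension at most $q$ is $q$-ample. This follows from relative Serre vanishing and the Leray spectral sequence.

Semilinearity is preserved by affine preimages, closures and interiors. The cone $\operatorname{Amp}_q(X)$ is the interior of its closure: if $D$ lies in that interior, then the open set $D-\operatorname{Amp}_0(X)$ meets $\operatorname{Amp}_q(X)$, so $D$ is $q$-ample. Hence in Theorems A and C the closures are not semilinear either.

**Lemma 1.** *Let $\Omega,\Omega'\subset\mathbb R^\rho$ be open sets with the same rational points. If both are stable under adding elements of a nonempty open cone $\Sigma$, then $\Omega=\Omega'$.*

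*Proof.* For $\alpha\in\Omega$, the nonempty open set $\Omega\cap(\alpha-\Sigma)$ contains a rational point $\alpha'$. Then $\alpha\in\alpha'+\Sigma\subset\Omega'$. The other inclusion is symmetric. ∎

The next lemma extends Sommese's fibre-dimension criterion [So] to certain pullbacks of non-ample bundles.

**Lemma 2.** *Let $f:X\to Z$ be a morphism of projective varieties, let $Y\subset Z$ be a closed subvariety, and let $c\ge e\ge0$. Suppose that $f^{-1}(Y)\cong Y\times\mathbb P^c$ over $Y$, and that all other fibres have dimension at most $e$. Let $q\ge0$, and let $A$ be a $(q+c-e)$-ample line bundle on $Z$. Then*
$$f^*A\text{ is }(q+c)\text{-ample}\iff A|_Y\text{ is }q\text{-ample}.$$

*Proof.* For a coherent sheaf $\mathcal G$ on $Y$, the Künneth formula gives
$$H^{i+c}\big(Y\times\mathbb P^c,(\mathcal G\otimes A^m)\boxtimes\mathcal O(-c-1)\big)=H^i(Y,\mathcal G\otimes A^m).$$
This proves the forward implication.

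Conversely, let $\mathcal F$ be coherent on $X$. By the Leray spectral sequence, it suffices to show that $H^i(Z,R^jf_*\mathcal F\otimes A^m)=0$ for $i+j>q+c$ and $m\gg0$.

- If $j\le e$, then $i>q+c-e$, and the hypothesis on $A$ applies.
- If $e<j\le c$, then $R^jf_*\mathcal F$ is supported on $Y$ and $i>q$. The group vanishes by (F3), because $A|_Y$ is $q$-ample.
- If $j>c$, then $R^jf_*\mathcal F=0$. ∎

## 3. Proof of Theorem A

Let $Z=(\mathbb P^1)^4$, with hyperplane classes $h_1,\dots,h_4$. Write
$$X=\{t_0F_0+t_1F_1=0\}\subset Z\times\mathbb P^1,$$
where $F_0,F_1$ are very general forms of multidegree $(1,1,1,1)$. The projection $f:X\to Z$ is the blow-up of the smooth K3 surface $Y=\{F_0=F_1=0\}$. It satisfies the hypotheses of Lemma 2 with $c=1$ and $e=0$. By adjunction, $-K_X=\mathcal O(1,1,1,1,1)$ is ample.

We use the Noether–Lefschetz theorem in the following form [RS]. If $T$ is a smooth projective threefold, $H$ is very ample and $K_T+H$ is globally generated, then restriction identifies $\operatorname{Pic}T$ with the Picard group of a very general member of $|H|$. Apply this to $T=\{F_0=0\}$ and $H=-K_T$. Together with the Lefschetz hyperplane theorem, it gives $\operatorname{Pic}Y=\bigoplus\mathbb Zh_i$.

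On $Y$ we have $h_i^2=0$ and $h_ih_j=2$ for $i\ne j$. For $A=\sum a_ih_i$, put $\sigma_1=\sum a_i$ and $\sigma_2=\sum_{i<j}a_ia_j$. Then
$$(A|_Y)^2=4\sigma_2,\qquad A|_Y\cdot\textstyle\sum h_i=6\sigma_1 .$$
So $Y$ contains no $(-2)$-curve, and hence no curve of negative self-intersection. Its nef and pseudoeffective cones therefore both equal
$$\{\sigma_2\ge0,\ \sigma_1\ge0\}.$$

Consider two smooth points of the quadric $\sigma_2=0$:
$$\alpha_1=(1,1,1,-1),\qquad\alpha_2=(1,1,-3,-5).$$
They satisfy $\sigma_1(\alpha_1)>0>\sigma_1(\alpha_2)$. For $q=1,2$, every rational class near $\alpha_q$ is $q$-ample on $Z$, by (F6) applied to the projection onto the last $q$ factors. For rational $A$, Lemma 2 and (F4) now give:

- near $\alpha_1$: $\ f^*A$ is $1$-ample $\iff A|_Y$ is ample $\iff\sigma_2(A)>0$;
- near $\alpha_2$: $\ f^*A$ is $2$-ample $\iff -A|_Y$ is not pseudoeffective $\iff\sigma_2(A)<0$.

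Thus, for $q=1,2$, the boundary of $(f^*)^{-1}\operatorname{Amp}_q(X)$ contains a nonempty open piece of a nondegenerate quadric in $\mathbb R^4$. The boundary of a semilinear set lies in finitely many hyperplanes. So $\operatorname{Amp}_1(X)$ and $\operatorname{Amp}_2(X)$ are not semilinear.

For general $n$, write $q=q_0+j$ with $q_0\in\{1,2\}$ and $0\le j\le n-4$. Let $M$ be a line bundle on $(\mathbb P^1)^{n-4}$ with $j$ negative degrees and $n-4-j$ positive degrees. By Künneth and (F2), $L\boxtimes M$ is $q$-ample if and only if $L$ is $q_0$-ample. The same piece of quadric therefore appears in the boundary of the affine slice $A\mapsto f^*A\boxtimes M$. ∎

## 4. Proof of Theorem B

**The embedding.** Choose very ample line bundles on $Y$ whose classes form a basis of $N^1(Y)_{\mathbb R}$. They embed $Y$ in $P=\prod\mathbb P^{n_i}$, and restriction identifies $N^1(P)_{\mathbb R}$ with $N^1(Y)_{\mathbb R}$.

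For some $d\ge1$, the variety $Y$ is cut out by forms of multidegree $(d,\dots,d)$. This remains true, with the same $d$, if we embed each factor linearly in a larger projective space. So we may assume $n_i\ge d$ for all $i$. Put $H=\mathcal O(d,\dots,d)$ and $p=\dim P$. Then $-K_P-H$ is ample, and $Y$ is the zero set of sections $F_1,\dots,F_r$ of $H$.

**The matrices.** Choose $c\ge p$ with $(c-p+1)(c-p+2)\ge r+2c$. Take general $c\times(c+1)$ matrices $M_1,\dots,M_r,N_1,\dots,N_{2c}$. They have two properties.

1. *Every nontrivial linear combination has rank at least $p$.* Indeed, the matrices of rank less than $p$ form a cone of codimension $(c-p+1)(c-p+2)$.
2. *For each nonzero $y\in\mathbb C^{c+1}$, the vectors $N_1y,\dots,N_{2c}y$ span $\mathbb C^c$.* Indeed, $2c$ general bilinear forms have no common zero on $\mathbb P^{c-1}\times\mathbb P^c$.

**The Fano manifold.** Let $Z=\mathbb P_P(H\oplus\mathcal O^{2c})$ be the bundle of one-dimensional quotients, with tautological class $\xi$. It has fibre coordinates $s\in H^0(\xi-H)$ and $z_1,\dots,z_{2c}\in H^0(\xi)$. Define
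$$M=s\sum_iF_iM_i+\sum_jz_jN_j,\qquad X=\{My=0\}\subset Z\times\mathbb P^c_y .$$
The $c$ equations are linear in $(s,z)$. By property 2 they have rank $c$ over every point of $P\times\mathbb P^c$. So $X$ is a $\mathbb P^c$-bundle over $P\times\mathbb P^c$. In particular, it is smooth and $\rho(X)=\rho(Y)+2$.

Let $h$ be the hyperplane class of $\mathbb P^c_y$. We have $-K_Z=(2c+1)\xi-K_P-H$, and each equation has class $\xi+h$. Hence
$$-K_X=(c+1)\xi+(-K_P-H)+h .$$
This is ample, because $\xi$ is nef on $Z$ and relatively ample over $P$, while $-K_P-H$ is ample on $P$.

**The slice.** The fibres of the projection $f:X\to Z$ are the projectivized kernels of $M$. By property 1, $M$ vanishes exactly where $z=0$ and all $F_i=0$. This locus is the copy of $Y$ in the section $\{z=0\}\cong P$. Elsewhere $M$ has rank at least $p$. So Lemma 2 applies with $e=c-p$.

Put $\iota(\alpha)=f^*(\alpha+\xi-H)$ for $\alpha\in N^1(P)_{\mathbb R}$. This map is injective because $X\to P$ is surjective.

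For rational $\alpha$, the class $\alpha+\xi-H$ is relatively ample over $P$. By (F6) it is $(q+p)$-ample for every $q\ge0$. Its restriction to $Y$ is $\alpha|_Y$, because $s$ trivializes $\xi-H$ along $\{z=0\}$. Lemma 2 gives
$$\iota(\alpha)\in\operatorname{Amp}_{q+c}(X)\iff\alpha|_Y\in\operatorname{Amp}_q(Y).$$
Lemma 1, with $\Sigma$ the ample cone of $P$, extends this equivalence to real $\alpha$. ∎

The nef and pseudoeffective cones are locally constant in smooth families of Fano manifolds (see [Wi], [dFH]). The intermediate cones behave differently.

**Corollary 3.** *The $q$-ample cone of a Fano manifold need not be semialgebraic. It need not be locally constant in a smooth family of Fano manifolds.*

*Proof.* Let $Y$ be the blow-up of $\mathbb P^2$ at nine very general points. Each of its infinitely many $(-1)$-curves gives a facet of the nef cone. So $\operatorname{Amp}_0(Y)$ has Zariski dense boundary and is not semialgebraic. By Theorem B, neither is $\operatorname{Amp}_c(X)$.

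Now replace each $F_i$ by $tF_i$, for $t\in\mathbb A^1$. The construction gives a smooth family of Fano manifolds $X_t$. The slice $\iota^{-1}\operatorname{Amp}_c(X_t)$ equals $\operatorname{Amp}_0(Y)$ for $t\ne0$. For $t=0$ the same argument applies with $P$ in place of $Y$, and the slice is the simplicial cone $\operatorname{Amp}_0(P)$. ∎

## 5. Proof of Theorem C

On a threefold, the centre of a birational contraction has dimension at most one, so the preceding mechanism is unavailable. We instead translate $1$-ampleness into an approximation problem for the algebraic function $y^{1/4}$.

### 5.1. The threefold

Let $W$ be the blow-up of $\mathbb P^1_x\times\mathbb P^1_y$ at $(1,1)$, with exceptional curve $G$. It is a del Pezzo surface. Let $U$ and $F$ be the classes of $\{x=\text{const}\}$ and $\{y=\text{const}\}$. The strict transform $\Gamma$ of $\{y=x^4\}$ is smooth, has class $4U+F-G$, and meets $G$ transversally at a single point $o$.

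Put
$$N=2U+9F-2G,\qquad p:Z=\mathbb P_W(\mathcal O\oplus\mathcal O(N))\to W .$$
Let $\xi$ be the tautological class, with fibre coordinates $w_0\in H^0(\xi)$ and $w_1\in H^0(\xi-N)$. The sections $S_i=\{w_i=0\}$ are disjoint. Let $\pi:X\to Z$ be the blow-up of the two disjoint smooth curves
$$C_0=S_0\cap p^{-1}\Gamma,\qquad C_1=S_1\cap p^{-1}G,$$
with exceptional divisors $E_0,E_1$. Put $\phi=p\circ\pi$.

We check that $X$ is of Fano type. Let $S_0',S_1',T_0,T_1$ be the strict transforms of $S_0,S_1,p^{-1}\Gamma,p^{-1}G$. Their sum has simple normal crossings, since we blew up strata of a simple normal crossing divisor. Also $K_X+S_0'+S_1'=\phi^*K_W$.

The divisor $R=2(S_0'+S_1')-T_0-T_1$ is numerically equivalent over $W$ to $2\pi^*(S_0+S_1)-E_0-E_1$. It has degree $1$ on the lines contracted by $\pi$, and degree at least $2$ on the strict transforms of fibres of $p$. So $R$ is $\phi$-ample.

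For small rational $\epsilon>0$, put $\Delta=S_0'+S_1'-\epsilon R$. Its coefficients lie in $(0,1)$, so $(X,\Delta)$ is klt. Finally, $-(K_X+\Delta)=-\phi^*K_W+\epsilon R$ is ample.

### 5.2. Cohomology

For integers $a,b\ge0$, let
$$J_{a,b}=\mathcal O_W(-a\Gamma)+\mathcal O_W(-bG)\subset\mathcal O_W .$$
This ideal has colength $ab$. Write $v_+=\max(v,0)$. We omit pullbacks from the notation.

**Lemma 4.** *Let $L=e\xi+B-tE_0-sE_1$, with $B\in\operatorname{Pic}W$ and integers $0\le s,t\le e$. For $0\le j\le e$, put*
$$a_j=(t-e+j)_+,\qquad b_j=(s-j)_+,\qquad M_j=K_W-B-jN+a_j\Gamma+b_jG .$$
*Then $H^3(X,L)=0$, and*
$$H^2(X,L)^*\cong\bigoplus_{j=0}^eH^0\big(W,J_{a_j,b_j}(M_j)\big).$$

*Proof.* We have $R\pi_*L=I_{C_0}^tI_{C_1}^s(e\xi+B)$ and
$$Rp_*\mathcal O(e\xi+B)=\bigoplus_{j=0}^eB_j\,w_0^{e-j}w_1^j,\qquad B_j=\mathcal O_W(B+jN).$$
The thickenings defined by $I_{C_0}^t$ and $I_{C_1}^s$ are finite over $W$. Expand their structure sheaves in powers of $w_0$ and $w_1$ respectively. Since $s,t\le e$, this shows that $R\phi_*L$ is the direct sum, over $0\le j\le e$, of the restriction complexes
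$$\big[B_j\to B_j|_{a_j\Gamma}\oplus B_j|_{b_jG}\big]\simeq\big[B_j(-a_j\Gamma)\oplus B_j(-b_jG)\to B_j\big],$$
placed in degrees $0$ and $1$.

The dual of the right-hand complex, tensored with $\omega_W$, is the Koszul resolution of $J_{a_j,b_j}(M_j)$. Serre duality on $W$ gives
$$H^i(X,L)^*\cong\bigoplus_jH^{2-i}\big(W,J_{a_j,b_j}(M_j)\big).\qquad∎$$

### 5.3. A Wronskian estimate

**Lemma 5.** *Let $P(x,y)\ne0$ be a polynomial with $\deg_xP\le k$ and $\deg_yP\le l$. Put $Q(u,z)=P(uz,z^4)$. Suppose that*
$$Q\in\big((u-1)^a,(z-1)^\beta\big),\qquad a\ge1,\quad\beta\ge k+1 .$$
*Then*
$$\Big(4-\frac{k+1}{a}\Big)(\beta-k-1)\le4l+k .$$

*Proof.* We use two standard facts about an $r$-dimensional space of polynomials of degree at most $d$. First, its Wronskian is nonzero, of degree at most $r(d+1-r)$. Second, if a $\sigma$-dimensional subspace vanishes to order at least $v$ at a point, then the Wronskian vanishes there to order at least $\sigma(v-r+\sigma)$. The latter holds because the order of the Wronskian is $\sum(o_i-i)$, where $o_0<\dots<o_{r-1}$ is the vanishing sequence.

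Let $\Phi\subset\mathbb C[u]$ be spanned by the polynomials $Q(u,z_0)$, and let $\Psi\subset\mathbb C[z]$ be spanned by the polynomials $Q(u_0,z)$, for $u_0,z_0\in\mathbb C$. The two spaces have the same dimension $r$, with $1\le r\le k+1$. Their elements have degree at most $k$ and $4l+k$ respectively.

For $\omega^4=1$ we have $Q(\omega^{-1}u,\omega z)=Q(u,z)$. So $\Phi$ and $\Psi$ are stable under multiplying the variable by $\omega$. Each Wronskian therefore has the same order at all four fourth roots of unity.

Choose a basis $\varphi_1,\dots,\varphi_r$ of $\Phi$ whose first $\tau$ elements are linearly independent modulo $(u-1)^a$ and whose other elements are divisible by $(u-1)^a$. Write $Q=\sum\varphi_i(u)\psi_i(z)$. The $\psi_i$ form a basis of $\Psi$. The hypothesis forces $\psi_1,\dots,\psi_\tau$ to be divisible by $(z-1)^\beta$. The two Wronskians give
$$4(r-\tau)(a-\tau)\le r(k+1-r),\qquad4\tau(\beta-r+\tau)\le r(4l+k+1-r).$$

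The first inequality rearranges to $4a(r-\tau)+(r-2\tau)^2\le r(k+1)$. Hence $4\tau/r\ge4-(k+1)/a$. The second implies $(4\tau/r)(\beta-k-1)\le4l+k$. Since $\beta-k-1\ge0$, the lemma follows. ∎

### 5.4. A slice of the cone

Consider the affine family of classes
$$D(\delta,\gamma)=3\xi+\gamma U-(1+\delta)F+2G-(3-\gamma)E_0-2E_1 .$$

**Proposition 6.** *For every rational $0<\delta<1$, the class $D(\delta,\delta^2)$ is $1$-ample, while $D(\delta,\delta^2/1000)$ is not.*

*Proof.* Fix rational $\delta,\gamma\in(0,1)$ and put $D=D(\delta,\gamma)$. Let $m$ run through the positive multiples of a common denominator of $\delta$ and $\gamma$. For any fixed line bundle $L_0$, Lemma 4 applies to $mD+L_0$ when $m\gg0$.

Write $\theta=j/m$. With errors bounded independently of $m$ and $j$, we have
$$a_j=ma+O(1),\qquad b_j=mb+O(1),\qquad M_j=m(kU+lF+hG)+O(1),$$
where $a,b,k,l,h$ are the following continuous functions of $\theta$:
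$$a=(\theta-\gamma)_+,\qquad b=(2-\theta)_+,$$
$$k=-\gamma-2\theta+4a,\qquad l=1+\delta-9\theta+a,\qquad h=-2+2\theta-a+b .$$
For $\theta\ge\gamma$ these give
$$k=2\theta-5\gamma=2a-3\gamma,\qquad l=1+\delta-\gamma-8\theta. \tag{1}$$
For $\gamma\le\theta\le2$ we also have $h=\gamma$.

*The case $\gamma=\delta^2/1000$.* Take $L_0=\mathcal O_X$ and $\theta=\delta/16$, with $m$ sufficiently divisible. Then $h>0$, and (1) gives
$$k=2\theta(1-\delta/25),\qquad l\ge1+\delta/4 .$$
Hence $kl>2\theta>ab$. Counting sections and conditions, we obtain
$$h^0\big(W,J_{a_j,b_j}(M_j)\big)\ge(kl-ab)m^2+O(m)>0$$
for large $m$. By Lemma 4, $H^2(X,mD)\ne0$ for infinitely many $m$. So $D$ is not $1$-ample.

*The case $\gamma=\delta^2$.* Suppose that $D$ is not $1$-ample. By (F2) and Lemma 4, there is an $L_0$ such that, for infinitely many $m$, some $J_{a_j,b_j}(M_j)$ has a nonzero section. Pass to a subsequence along which $j/m$ converges, and now let $\theta\ge0$ denote the limit.

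Write $M_j=k_jU+l_jF+h_jG$. The section is given by a nonzero polynomial $P(x,y)$ of bidegree at most $(k_j,l_j)$. So $k,l\ge0$ at $\theta$. If $\theta\le\gamma$, then $k=-\gamma-2\theta<0$, which is impossible. Thus $\theta>\gamma$, and (1) gives $\theta<1/4$.

The substitution $(x,y)=(uz,z^4)$ is étale at $(u,z)=(1,1)$. At $o$, the functions
$$f=\frac{u-1}{z-1},\qquad g=z-1$$
are analytic coordinates defining $\Gamma$ and $G$. Our section has local equation $g^{h_j}Q$, where $Q=P(uz,z^4)$, and this equation lies in $(f^{a_j},g^{b_j})$.

Now $(u-1)^i(z-1)^{i'}=f^ig^{i+i'}$. So every such monomial occurring in $Q$ with $i<a_j$ satisfies $i+i'+h_j\ge b_j$. Therefore
$$Q\in\big((u-1)^{a_j},(z-1)^{\beta_j}\big),\qquad\beta_j=b_j-h_j-a_j .$$
We have $\beta_j/m\to2-2\theta>k$ and $a_j/m\to a>0$. So Lemma 5 applies for large $m$. Dividing by $m$, passing to the limit and using (1), we get
$$\Big(2+\frac{3\gamma}{a}\Big)(2-4\theta+5\gamma)\le4l+k\le4+4\delta-30\theta .$$
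Since $a\le\theta<1/4$, the left side is at least $4-8\theta+3\gamma/\theta$. Hence
$$4\delta\ge\frac{3\gamma}{\theta}+22\theta\ge2\sqrt{66\gamma}=2\sqrt{66}\,\delta ,$$
a contradiction. ∎

*Proof of Theorem C.* For small $\delta>0$, an affine function $c_0+c_1\delta+c_2\gamma$ has the same sign on the two arcs $\gamma=\delta^2$ and $\gamma=\delta^2/1000$, namely the sign of its first nonzero coefficient. So, for all small $\delta$, a semilinear subset of the plane contains either both of the points $(\delta,\delta^2)$ and $(\delta,\delta^2/1000)$ or neither. By Proposition 6, $\operatorname{Amp}_1(X)$ is not semilinear. ∎

## 6. Proof of Theorem D

Let $(X,\Delta)$ be klt with $-(K_X+\Delta)$ ample. By [BCHM, Corollary 1.3.2], $X$ is a Mori dream space. Its stable base locus decomposition is therefore finite (see [BDPS, §§2–3]). Let $\mathcal S$ be the finite set of surfaces that occur as components of stable base loci of effective $\mathbb Q$-divisors.

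For $S\in\mathcal S$, let $\nu:\widetilde S\to S$ be the minimal resolution of the normalization, and put
$$\Pi_S=\{D\in N^1(X)_{\mathbb R}:-\nu^*D\text{ is pseudoeffective}\}.$$
A line bundle is pseudoeffective if and only if its birational pullback is. So by (F4), a rational class $D$ is $1$-ample on $S$ exactly when $D\notin\Pi_S$. Let $\mathcal S'\subset\mathcal S$ consist of the surfaces for which $-\nu^*S$ is big.

**Step 1: only the surfaces in $\mathcal S'$ matter.** Let $D$ be a big rational class that is not $1$-ample. Choose a small ample $\mathbb Q$-divisor $A$ such that $D-A$ is big and $\mathbf B_+(D)=\mathbf B(D-A)$. Every line bundle on a curve or a point is $1$-ample. So (F3) and (F5) give a surface $S\subset\mathbf B(D-A)$ with $D\in\Pi_S$.

Write $D\equiv A+cS+R$, with $c>0$ and $R$ effective and not containing $S$. Then
$$-c\,\nu^*S\equiv-\nu^*D+\nu^*A+\nu^*R$$
is big, so $S\in\mathcal S'$. Conversely, a $1$-ample rational class lies in no $\Pi_S$, by (F3). Applying Lemma 1 with $\Sigma$ the ample cone, we conclude that
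$$\operatorname{Amp}_1(X)\cap\operatorname{Big}(X)=\operatorname{Big}(X)\setminus\bigcup_{S\in\mathcal S'}\Pi_S . \tag{2}$$

**Step 2: $\Pi_S$ is rational polyhedral for $S\in\mathcal S'$.** Write $\Delta=\lambda S+\Delta'$, with $\lambda<1$ and $S\not\subset\operatorname{Supp}\Delta'$. By adjunction and the minimality of the resolution, $K_{\widetilde S}+C=\nu^*(K_X+S)$ with $C\ge0$. Hence
$$-K_{\widetilde S}=C-\nu^*(K_X+\Delta)+\nu^*\Delta'-(1-\lambda)\nu^*S$$
is big. Write $-K_{\widetilde S}\equiv2A'+R'$, with $A'$ ample and $R'$ effective.

By the cone theorem, $\overline{NE}(\widetilde S)$ has finitely many $(K_{\widetilde S}+A')$-negative extremal rays, each spanned by a curve. A generator $z$ of any other extremal ray satisfies $R'\cdot z\le-A'\cdot z<0$, so that ray is spanned by a component of $R'$. Thus the pseudoeffective cone of $\widetilde S$ is rational polyhedral, and so is $\Pi_S$.

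**Conclusion.** Since $X$ is a Mori dream space, $\operatorname{Big}(X)$ is the interior of a rational polyhedral cone. By Step 2, the closure of the set (2) is a finite union of rational polyhedral cones. Both $\operatorname{Amp}_1(X)$ and $\operatorname{Big}(X)$ are the interiors of their closures, so the same holds for their intersection. ∎
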